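\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}
\def\PSL{\mathrm{PSL}}
\def\vol{\mathrm{vol}}

\begin{document}
\title{Periods of cusp forms along closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periods of a cusp form along closed geodesics determine, in the arithmetic case, central values of $L$-functions over real quadratic fields. We prove that for every cofinite Fuchsian group and every Maa{\ss} or holomorphic cusp form these periods, ordered by length, obey a normal law with the Berry--Esseen rate of convergence. This settles a conjecture of Constantinescu and Nordentoft. The result is deduced from a prime geodesic theorem with a power-saving error term, twisted by an arbitrary small smooth potential. As an application we sharpen the known bounds for the number of vanishing periods.
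\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the distribution of the integrals of a fixed cusp form over the closed geodesics of a hyperbolic surface of finite area. On the modular surface the closed geodesics correspond to ideal classes of real quadratic orders, and Waldspurger's formula (see \cite{Popa}) relates these periods to central values of Rankin--Selberg $L$-functions.

Constantinescu and Nordentoft \cite{CN} showed that almost all periods are non-zero. They also obtained a normal law when the geodesics are counted with certain weights coming from a bipartite graph. They conjectured \cite[Section 1.2]{CN} that the normal law holds for the counting measure, with an error of size $(\text{length})^{-1/2}$. We prove this conjecture, for all cofinite groups and also in short intervals.

For closed surfaces the normal law, without a rate, is covered by work of Lalley \cite{Lalley} and of Cantrell and Sharp \cite{CS} on hyperbolic flows. Petridis and Risager \cite{PR} gave a spectral proof in weight $2$. Related limit theorems for closed geodesics concern word lengths \cite{CP} and, in the presence of cusps, lengths in Hitchin representations \cite{Hitchin}. For geodesics joining two cusps the analogous problem has been solved in general by Bettin, Drappeau and Lee \cite{BDL}, to whom we refer for its history.

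\subsection{Statement of results}
Let $\Gamma$ be a discrete cofinite subgroup of $G=\PSL_2(\R)$; cusps and torsion are allowed. Put $a_t=\mathrm{diag}(e^{t/2},e^{-t/2})$. A hyperbolic element $\gamma\in\Gamma$ can be written as $ga_{\ell(\gamma)}g^{-1}$ with $\ell(\gamma)>0$, and its norm is $N(\gamma)=e^{\ell(\gamma)}$. The \emph{period} along $\gamma$ of a function $F$ on $\Gamma\backslash G$ is
$$P_F(\gamma):=\int_0^{\ell(\gamma)}F(ga_t)\,dt.$$
It depends only on the conjugacy class of $\gamma$.

Let $f\neq0$ be either a real-valued Maa{\ss} cusp form of weight $0$ and eigenvalue $s_f(1-s_f)>0$, or a holomorphic cusp form of even weight $k$. We lift $f$ to $\Gamma\backslash G$ by $F(g)=f(gi)$, respectively $F(g)=f(gi)(ci+d)^{-k}$ with $(c,d)$ the bottom row of $g$, and we write $P_f=P_F$. In terms of the Petersson norm, define
\begin{equation}\label{Cf}
C_f:=\frac{\|f\|^2}{\vol(\Gamma\backslash\H)}\times
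\begin{cases}
\dfrac{\Gamma(\frac{s_f}2)\Gamma(\frac{1-s_f}2)}{\Gamma(\frac{1+s_f}2)\Gamma(\frac{2-s_f}2)}& f\text{ Maa{\ss}},\\[4mm]
2^{k-1}\,\Gamma(k/2)^2/\Gamma(k)& f\text{ holomorphic}.
\end{cases}
\end{equation}
In the first case $\mathcal N$ will denote a standard real Gaussian. In the second case it will denote a complex random variable whose real and imaginary parts are independent standard Gaussians.

Put $\lambda(s)=s(1-s)$. Let $s_1\in[1/2,1)$ be such that $\lambda(s_1)$ is the least Laplace eigenvalue of $\Gamma\backslash\H$ in $(0,1/4)$, with $s_1=1/2$ if there is none, and set
$$\delta:=(1-s_1)/50.$$
Our outcome space, endowed with the uniform measure, is
$$\CC(X,H):=\{\text{primitive hyperbolic classes }\{\gamma\}\mid X-H<N(\gamma)\le X\}.$$
We abbreviate $\CC(X)=\CC(X,X)$.

\begin{thm}\label{main}
Let $\Gamma$ and $f$ be as above. For large $X$ and $X^{1-\delta/2}\le H\le X$ we have
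$$\mathbb P_{\CC(X,H)}\left(\frac{P_f(\gamma)}{(C_f\log X)^{1/2}}\in\Omega\right)=\mathbb P(\mathcal N\in\Omega)+O_f\left(\frac1{\sqrt{\log X}}\right),$$
uniformly over all convex Borel subsets $\Omega$ of $\R$, respectively $\C$.
\end{thm}

\begin{remark}
The conjecture in \cite{CN} concerns Hecke--Maa{\ss} forms for $\PSL_2(\Z)$ and holomorphic forms for cofinite groups. It is stated for the classes with $T/2\le|\mathrm{tr}\,\gamma|\le T$ and the normalization $c_f\sqrt{\log T}$. This is the case $X=T^2+O(1)$, $H=3T^2/4+O(1)$ of Theorem \ref{main}, with $c_f^2=2C_f$. The expression for $c_f$ displayed in the arXiv version of \cite{CN} differs from this value and should be replaced by it.
\end{remark}

\begin{remark}
The rate cannot be improved in general. For the weight $2$ newform of level $11$, the real parts of the periods lie in an arithmetic progression. Hence some vertical line carries a proportion $\gg(\log X)^{-1/2}$ of the periods.
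\end{remark}

A version for vector-valued functions, which includes the joint distribution of several cusp forms, is given in Theorem \ref{general}.

\subsection{A twisted prime geodesic theorem}
We call a smooth function on $\Gamma\backslash G$ \emph{admissible} if it is bounded and each of its left-invariant derivatives is bounded. Lifts of cusp forms are admissible. Let $m(\cdot)$ denote the mean value over $\Gamma\backslash G$. For admissible $F:\Gamma\backslash G\to\R^d$ with $m(F)=0$, put
\begin{equation}\label{Sigma}
\Sigma_F:=\int_{-\infty}^\infty m\big(F(\,\cdot\,a_t)F^T\big)\,dt .
\end{equation}
The integrand decays exponentially by the mixing of the geodesic flow \cite{Ratner}. All of our results come from the following formula.

\begin{thm}\label{pgt}
Let $F:\Gamma\backslash G\to\R^d$ be admissible. There exist $\theta_0>0$ and a holomorphic function $s(\theta)$ on $\{\theta\in\C^d\mid|\theta|<\theta_0\}$, with $s(0)=1$, such that
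\begin{equation}\label{pgteq}
\sum_{\gamma\in\CC(X)}\ell(\gamma)\,e^{\theta\cdot P_F(\gamma)}=\frac{X^{s(\theta)}}{s(\theta)}+O_F(X^{1-\delta})
\end{equation}
uniformly for $|\theta|<\theta_0$ and $X\ge2$. If $m(F)=0$, then
\begin{equation}\label{taylor}
s(\theta)=1+\tfrac12\theta^T\Sigma_F\theta+O(|\theta|^3).
\end{equation}
\end{thm}

\begin{remark}
By Cauchy's formula we may differentiate \eqref{pgteq} at $\theta=0$, which gives all moments with a power saving. For instance, for a Maa{\ss} cusp form of $\PSL_2(\Z)$ we obtain
$$\sum_{\gamma\in\CC(X)}\ell(\gamma)P_f(\gamma)^{2n}=Xp_n(\log X)+O(X^{99/100}),$$
where $p_n$ is a polynomial of degree $n$ with leading coefficient $(2n-1)!!\,C_f^n$.
\end{remark}

\subsection{Application to non-vanishing}
Michel asked whether every real quadratic field of large class number has an ideal class with non-zero period (see \cite[Question 1.1]{CN}). We do not address individual fields. On average, \cite{CN} shows that a Hecke--Maa{\ss} form for $\PSL_2(\Z)$ has $O(X(\log X)^{-5/4})$ vanishing periods in $\CC(X)$. We obtain the following.

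\begin{cor}\label{vanish}
Let $\Gamma$ and $f$ be as in Theorem \ref{main}. Uniformly in $b\in\C$ and $X\ge2$,
$$\#\{\gamma\in\CC(X)\mid|P_f(\gamma)-b|\le1\}\ll_f
\begin{cases}X(\log X)^{-3/2}&f\text{ Maa{\ss}},\\ X(\log X)^{-2}&f\text{ holomorphic}.\end{cases}$$
\end{cor}

By Theorem \ref{main} and the pigeonhole principle, both orders of magnitude are attained for suitable $b$.

\section{Method of proof}
In weight $2$ the map $\gamma\mapsto e^{\theta\cdot P_F(\gamma)}$ is a character of $\Gamma$. One can then perturb the Laplacian and apply the Selberg trace formula, as in \cite{PS} and \cite{PR}. For other forms there is no such character.

\subsection{The strategy of proof}
We view $G$ as $\H\times\partial\H$. On each leaf $\H\times\{\xi\}$ there is a \emph{closed} $1$-form which computes the integrals of $F$ along the geodesics ending at $\xi$. This device is due to Le Jan \cite{LeJan}, who used it to prove a central limit theorem for Liouville-random geodesics. It allows us to twist the leafwise Laplacian.

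The form is in general only H\"older continuous in $\xi$, and the leafwise Laplacian is not self-adjoint on $L^2(\Gamma\backslash G)$. Our main observation is that one should use the Sobolev space $H^{1/2}$ in the variable $\xi$. The twist is then a small first order perturbation. Moreover the $H^{1/2}$-seminorm is M\"obius invariant, so the leafwise Laplacian becomes triangular, with the Laplacians of $\Gamma\backslash\H$ and of $\H$ on the diagonal. This gives resolvent bounds which are uniform on vertical lines.

The twisted resolvent is then constructed as a Neumann series. Term by term this is a resolvent recursion, of the kind used by Nordentoft \cite{No} for periods of holomorphic forms between cusps.

Finally we take a smoothed trace. As in the fixed point formula of Atiyah and Bott \cite{AB}, the term belonging to $\gamma$ concentrates at a fixed point of $\gamma$ in $\partial\H$. On that leaf the twist is exactly $e^{\theta\cdot P_F(\gamma)}$.

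Section \ref{background} collects the background. In Section \ref{resolvent} we construct the twisted resolvent, in Section \ref{trace} we prove Theorem \ref{pgt}, and in Section \ref{distribution} we deduce the other results. Implied constants may depend on $\Gamma$ and $F$.

\section{Background: Stable leaves and point-pair invariants}\label{background}
\subsection{Stable leaves}
We identify $g\in G$ with $(z,\xi)=(gi,g\infty)$, the unit vector at $z$ pointing towards $\xi$. Let $\angle_z(\xi,\xi')\in(-\pi,\pi]$ be the angle between $\xi$ and $\xi'$ as seen from $z$. Let $\nu_z$ be the probability measure on $\partial\H$ which is uniform in this angle. Then $dg=d\mu(z)\,d\nu_z(\xi)$ is a Haar measure, where $\mu$ is hyperbolic area.

Let $V$ and $U$ be the left-invariant vector fields generating $a_t$ and $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. They are tangent to the leaves $\H\times\{\xi\}$. On the leaf $\xi=\infty$ we have $n(x)a_{\log y}=(x+iy,\infty)$, $V=y\partial_y$ and $U=y\partial_x$. Hence
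$$\Delta:=-V^2+V-U^2$$
is the non-negative hyperbolic Laplacian in $z$, with $\xi$ held fixed.

\subsection{Point-pair invariants}
We refer to \cite{Iw} for the standard facts in this subsection and the next. The Green function of $\Delta-\lambda(s)$ on $\H$, as a function of the distance $r$, is
\begin{equation}\label{green}
G_s(r)=\frac1{2\sqrt2\pi}\int_r^\infty\frac{e^{-(s-1/2)v}}{\sqrt{\cosh v-\cosh r}}\,dv .
\end{equation}
With $\sigma=\Re s$ we have $|G_s|\le G_\sigma$. The function $G_\sigma$ has a logarithmic singularity at $0$ and is $O_\sigma(e^{-\sigma r})$ for $r\ge1$. Furthermore
\begin{equation}\label{greenasym}
2\pi\sinh(r)\,G_s(r)\sim e^{(1-s)r}\qquad(r\to\infty,\ s\to1).
\end{equation}

Let $L\ge2$ and $0<\eta<1$. By a \emph{window} we mean a smooth function $\psi$ supported in $[L-1,L]$ with $\psi^{(j)}\ll\eta^{-j}$ for $0\le j\le3$. Put $Q(v)=e^{|v|/2}\psi(|v|)$ and
$$K(r):=-\frac1{\sqrt2\pi}\int_r^\infty\frac{Q'(v)\,dv}{\sqrt{\cosh v-\cosh r}},\qquad
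h(s):=\int_0^\infty\psi(v)\big(e^{sv}+e^{(1-s)v}\big)\,dv.$$
We write $K(z,w)$ and $G_s(z,w)$ for the values at $r=d(z,w)$.

\begin{lemma}\label{kernel}
The function $K$ is supported in $[0,L]$, and $K\ll\eta^{-1}$, $K'\ll\eta^{-2}$. For $r>0$,
\begin{equation}\label{contour}
K(r)=\frac1{2\pi i}\int_{(5)}h(s)(2s-1)G_s(r)\,ds.
\end{equation}
If $\gamma$ is a positive power of a primitive hyperbolic element $\gamma_0$, then
\begin{equation}\label{orbital}
\int_{\langle\gamma_0\rangle\backslash\H}K(z,\gamma z)\,d\mu(z)=\frac{\ell(\gamma_0)\psi(\ell(\gamma))}{1-e^{-\ell(\gamma)}}.
\end{equation}
\end{lemma}
\begin{proof}
Write $Q(v)=q(\cosh v)$. Then $q$ is supported in $[1,e^L]$ and $q^{(j)}\ll\eta^{-j}e^{(1/2-j)L}$ for $j\le2$. The bounds follow from
$$K(r)=-\frac1{\sqrt2\pi}\int_0^\infty q'(\cosh r+x)x^{-1/2}\,dx.$$
Laplace inversion gives $Q(v)=\frac1{2\pi i}\int_{(5)}h(s)e^{-(s-1/2)v}ds$, so \eqref{contour} follows from \eqref{green}. Since $K$ is the inverse Abel transform of $Q$, Selberg's evaluation of the hyperbolic orbital integral gives $\ell(\gamma_0)Q(\ell(\gamma))/(2\sinh(\ell(\gamma)/2))$, which is \eqref{orbital}.
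\end{proof}

\subsection{Counting estimates}
Selberg's prime geodesic theorem \cite[Theorem 10.5]{Iw} states that $\sum_{\gamma\in\CC(X)}\ell(\gamma)=\sum_jX^{s_j}/s_j+O(X^{3/4})$, where $s_j\in(1/2,1]$ runs over the parameters of the eigenvalues below $1/4$. In particular
\begin{equation}\label{selberg}
\sum_{\gamma\in\CC(X,H)}\ell(\gamma)\ll H+X^{3/4}.
\end{equation}

Let $\FF$ be a standard fundamental domain for $\Gamma$, with all cusps scaled to width $1$. Let $\FF_Y$ be what remains after removing the cuspidal zones of height $>Y$. If $\Gamma$ is cocompact, then $\FF_Y=\FF$.

\begin{lemma}\label{count}
Let $L$ and $Y\le e^L$ be large, and let $\mathsf n(z,r)=\#\{\gamma\in\Gamma\mid d(z,\gamma z)\le r\}$.
\begin{enumerate}
\item[(i)] For $0\le r\le L+1$ we have $\int_{\FF_Y}\mathsf n(z,r)\,d\mu\ll Le^r$.
\item[(ii)] The hyperbolic elements contribute $O(Le^L/Y)$ to $\int_{\FF\setminus\FF_Y}\mathsf n(z,L)\,d\mu$.
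\item[(iii)] Let $0\le\rho\le L/2$. The elements which are not hyperbolic of length $\ge L-2\rho$ contribute $O(e^{L-\rho}+Le^{L/2})$ to $\int_{\FF_Y}\mathsf n(z,L)\,d\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
On compact sets $\mathsf n(z,r)\ll e^r$. Now let $z=x+iy$ with $y\ge1$ lie in a cuspidal zone, which we place at $\infty$. The stabilizer of the cusp contributes $O(ye^{r/2})$ to $\mathsf n(z,r)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c>0$ we have
$$2\cosh d(z,\gamma z)\ge(a-cx)^2+(cy)^2+(cx+d)^2.$$
So only double cosets with $1\le c\ll e^{r/2}$ matter, and each contributes $O(e^r/c^2)$. There are $O(C^2)$ double cosets with $c\le C$, so these elements contribute $O((1+r)e^r)$ in total. Integration gives (i) and (ii).

For (iii) we unfold each conjugacy class. For hyperbolic $\gamma$,
\begin{equation}\label{axis}
\sinh\tfrac12d(z,\gamma z)=\cosh d(z,\mathrm{axis}(\gamma))\,\sinh\tfrac12\ell(\gamma).
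\end{equation}
Hence the class of $\gamma$ contributes $O(\ell(\gamma_0)e^{(L-\ell(\gamma))/2})$. By \eqref{selberg} the sum over $\ell(\gamma)<L-2\rho$ is $O(e^{L-\rho})$. The identity and the finitely many elliptic classes contribute $O(e^{L/2})$. At a cusp, the class of $z\mapsto z+n$ requires $|n|e^{-L/2}\ll y\le Y$ and contributes $O(e^{L/2}/|n|)$. The sum over $|n|\ll Ye^{L/2}$ is $O(Le^{L/2})$.
\end{proof}

\section{The twisted Laplacian along stable leaves}\label{resolvent}
Fix an admissible $F:\Gamma\backslash G\to\R^d$, and put
$$\kappa:=2\delta\le1/50,\qquad\sigma_0:=1-22\kappa\in(s_1,1).$$

\subsection{A closed form on each leaf}
Define
$$F^\sharp(g):=-\int_0^\infty e^{-t}(UF)(ga_t)\,dt.$$
Let $\omega_\xi$ be the $\R^d$-valued $1$-form on $\H\times\{\xi\}$ with $\omega_\xi(V)=F$ and $\omega_\xi(U)=F^\sharp$. We say that a function $\varphi$ on $\Gamma\backslash G$ is \emph{H\"older} if it is bounded and $|\varphi(z,\xi)-\varphi(z,\xi')|\ll|\angle_z(\xi,\xi')|^{3/4}$ uniformly.

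\begin{lemma}\label{form}
The functions $F$, $VF$, $F^\sharp$ and $UF^\sharp$ are H\"older, and each $\omega_\xi$ is closed. Put $\Phi_\xi(w,z):=\int_w^z\omega_\xi$. If $\gamma\in\Gamma$ is hyperbolic with attracting fixed point $\gamma^+$, then
\begin{equation}\label{exact}
\Phi_{\gamma^+}(\gamma^{-1}z,z)=P_F(\gamma)\qquad\text{for every }z\in\H.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ be admissible and let $k_\vartheta$ be the rotation by $\vartheta$ about $i$. Since $\mathrm{Ad}(a_{-t})$ has norm $O(e^t)$ for $t\ge0$,
$$\varphi(gk_\vartheta a_t)-\varphi(ga_t)\ll\min(1,e^t|\vartheta|)\le(e^t|\vartheta|)^{3/4}.$$
Together with $UF^\sharp(g)=-\int_0^\infty e^{-2t}(U^2F)(ga_t)\,dt$, this proves the first claim.

On the leaf $\xi=\infty$ we have
$$\omega_\infty=F(x,y)\frac{dy}y-\Big(\int_y^\infty\partial_xF(x,y')\frac{dy'}{y'}\Big)dx,$$
which is closed. For the other leaves replace $F$ by a left translate.

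Finally, $\gamma$ preserves the closed form $\omega_{\gamma^+}$, so the left-hand side of \eqref{exact} does not depend on $z$. For $z$ on the axis of $\gamma$ it is the period by definition.
\end{proof}

In particular $\Phi_\xi(w,z)\ll d(w,z)$, and at any $z\in\H$ we have
\begin{equation}\label{holder}
|\omega_\xi(z)-\omega_{\xi'}(z)|\ll|\angle_z(\xi,\xi')|^{3/4}.
\end{equation}

\subsection{The Hilbert space}
For $\varphi\in L^2(\partial\H)$ let $\varphi^h(p)=\int\varphi\,d\nu_p$ be its harmonic extension to $\H$. If $\varphi_n$ are the Fourier coefficients of $\varphi$ with respect to the angle at $z$, we put
\begin{equation}\label{norm}
\|\varphi\|_z^2:=|\varphi_0|^2+\sum_{n\in\Z}|n||\varphi_n|^2=|\varphi^h(z)|^2+\frac1{2\pi}\int_\H|d\varphi^h|^2\,d\mu.
\end{equation}
Note that the last integral does not depend on $z$. Call a $1$-form on $\H$ \emph{harmonic} if it is closed and coclosed. For such a form $\alpha$, the mean value inequality gives
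\begin{equation}\label{mean}
|\alpha(p)|\ll\|\alpha\|_{L^2(\H)}\qquad(p\in\H).
\end{equation}
It follows that $\|\cdot\|_z\asymp\|\cdot\|_{z'}$ when $d(z,z')\le1$.

Let $\HH$ be the Hilbert space of functions $u$ on $\Gamma\backslash G$ with
$$\|u\|_\HH^2:=\int_\FF\|u(z,\cdot)\|_z^2\,d\mu(z)<\infty.$$
Then $\|u\|_{L^2}\le\|u\|_\HH$. Truncating Fourier series shows that $C_c^\infty(\Gamma\backslash G)$ is dense in $\HH$. Let $\HH^1$ be the space of $u\in\HH$ whose distributional derivatives $Vu$ and $Uu$ lie in $\HH$, with the graph norm.

\begin{lemma}\label{mult}
Multiplication by a H\"older function is bounded on $\HH$.
\end{lemma}
\begin{proof}
We use Douglas' formula
$$\sum_n|n||\varphi_n|^2=\frac1{4\pi^2}\iint\frac{|\varphi(\vartheta)-\varphi(\vartheta')|^2}{|e^{i\vartheta}-e^{i\vartheta'}|^2}\,d\vartheta\,d\vartheta'.$$
If $b$ is H\"older, then
$$|(b\varphi)(\vartheta)-(b\varphi)(\vartheta')|\ll|\varphi(\vartheta)-\varphi(\vartheta')|+|\varphi(\vartheta')||e^{i\vartheta}-e^{i\vartheta'}|^{3/4}.$$
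The claim follows because $|e^{i\vartheta}-1|^{-1/2}$ is integrable.
\end{proof}

\subsection{The untwisted resolvent}
The next result is the key estimate. In the rest of this section $f$ denotes a general element of $\HH$, and differential equations are understood in the sense of distributions.

\begin{prop}\label{untwisted}
There is a holomorphic family of operators $R(s):\HH\to\HH^1$ on $\Re s>s_1$, uniformly bounded on $\Re s\ge\sigma_0$, such that for $f\in\HH$ and $s\ne1$ the function
$$u=\frac{m(f)}{s(s-1)}+R(s)f$$
satisfies $(\Delta-\lambda(s))u=f$.
\end{prop}
\begin{proof}
For $u\in\HH$ put $u^h(z,p)=\int u(z,\xi)\,d\nu_p(\xi)$ and
$$\bar u(z):=u^h(z,z),\qquad\alpha_u(z,p):=d_pu^h(z,p).$$
By \eqref{norm}, the map $u\mapsto(\bar u,\alpha_u)$ identifies $\HH$ with $L^2(\Gamma\backslash\H)\oplus\mathcal A$. Here $\mathcal A$ consists of the families $\alpha(z,\cdot)$ of harmonic $1$-forms which are invariant under the diagonal action of $\Gamma$ on $(z,p)$ and square integrable over $\FF\times\H$. The inverse map is given by
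\begin{equation}\label{inverse}
u^h(z,p)=\bar u(z)+\int_z^p\alpha(z,\cdot).
\end{equation}

Now $\H\times\FF$ is also a fundamental domain for the diagonal action, so
$$\|\alpha\|^2=\int_\FF\int_\H|\alpha(z,p)|^2\,d\mu(z)\,d\mu(p).$$
We may therefore apply the resolvent $R_\H(s)=(\Delta-\lambda(s))^{-1}$ of $L^2(\H)$ in the variable $z$, for each fixed $p$. This operation commutes with $\Gamma$ and with differentiation in $p$, so it preserves $\mathcal A$. Let $R_\Gamma(s)$ be the resolvent on the functions of mean zero in $L^2(\Gamma\backslash\H)$.

In both cases the spectrum lies in $[\lambda(s_1),\infty)$. We have
$$\sup\Big\{\frac{1+\sqrt\lambda}{|\lambda-\lambda(s)|}\ \Big|\ \lambda\ge\lambda(s_1),\ \Re s\ge\sigma_0\Big\}<\infty.$$
Indeed, for $\lambda=\frac14+r^2$ the denominator is $|s-\frac12+ir|\,|s-\frac12-ir|$. Both factors are at least $\sigma_0-s_1$, and the larger is at least $|r|$. By the spectral theorem, the operators $R_\H(s)$, $\nabla R_\H(s)$, $R_\Gamma(s)$ and $\nabla R_\Gamma(s)$ are uniformly bounded for $\Re s\ge\sigma_0$.

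Given $f\in\HH$, put $\alpha:=R_\H(s)\alpha_f$. With $e_1,e_2$ an orthonormal basis of the tangent space at $z$, let
$$\tau(z):=\sum_{i=1}^2(\partial_{e_i}\alpha)(z,p)(e_i)\big|_{p=z},$$
where the derivative is taken in the first variable. Each $(\partial_{e_i}\alpha)(z,\cdot)$ is harmonic, so \eqref{mean} gives
$$\|\tau\|_{L^2(\Gamma\backslash\H)}\ll\|\nabla_z\alpha\|\ll\|f\|_\HH.$$
Since $\alpha$ is coclosed in $p$, the function $\tau$ is the divergence of the square integrable $1$-form $z\mapsto\alpha(z,z)$ on $\Gamma\backslash\H$. As this surface is complete and of finite area, $\tau$ has mean zero. We now define $u$ by the pair $(\bar u,\alpha)$, where
$$\bar u:=\frac{m(f)}{s(s-1)}+R_\Gamma(s)\big(\bar f-m(f)-2\tau\big).$$

We check the equation. Both $\bar u$ and $\alpha$ have two locally square integrable derivatives in $z$. The function $(\Delta_z-\lambda(s))u^h(z,p)$ is harmonic in $p$, and its differential in $p$ is $\alpha_f(z,p)$. By the chain rule and $\Delta_pu^h=0$,
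$$\Delta\bar u=\Delta_zu^h\big|_{p=z}-2\tau.$$
Hence the value of $(\Delta_z-\lambda(s))u^h$ at $p=z$ is $(\Delta-\lambda(s))\bar u+2\tau=\bar f$. It follows that $(\Delta_z-\lambda(s))u^h=f^h$, which means that $(\Delta-\lambda(s))u=f$.

Finally, \eqref{inverse} and \eqref{mean} give
$$\|\partial_{e_i}u(z,\cdot)\|_z\ll|\nabla\bar u(z)|+\|\alpha(z,\cdot)\|_{L^2(\H)}+\|\nabla_z\alpha(z,\cdot)\|_{L^2(\H)}.$$
The fields $V$ and $U$ are combinations of $\partial_{e_1}$ and $\partial_{e_2}$ whose coefficients are, up to sign, the sine and cosine of the angle of $\xi$. These are bounded multipliers for $\|\cdot\|_z$. Thus $R(s)f:=u-m(f)/(s(s-1))$ has the required properties.
\end{proof}

\subsection{The twisted resolvent}
For $\theta\in\C^d$ write $F_\theta=\theta\cdot F$ and $F_\theta^\sharp=\theta\cdot F^\sharp$, and define
$$\Delta_\theta:=-(V-F_\theta)^2+(V-F_\theta)-(U-F_\theta^\sharp)^2.$$
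On each leaf we have
\begin{equation}\label{gauge}
\Delta_\theta=e^{\theta\cdot\Phi_\xi(i,\cdot)}\,\Delta\,e^{-\theta\cdot\Phi_\xi(i,\cdot)}.
\end{equation}
Expanding the squares gives $\Delta_\theta=\Delta+W_\theta$ with
\begin{equation}\label{W}
W_\theta=2F_\theta V+2F_\theta^\sharp U+(VF_\theta)+(UF_\theta^\sharp)-F_\theta-F_\theta^2-(F_\theta^\sharp)^2.
\end{equation}
By Lemmas \ref{form} and \ref{mult}, $W_\theta:\HH^1\to\HH$ has norm $O(|\theta|)$ for $|\theta|\le1$.

\begin{prop}\label{twisted}
For all sufficiently small $\theta$ there is a family of bounded operators $\mathcal R_\theta(s)$ on $\HH$, meromorphic on $\Re s\ge\sigma_0$, with the following properties.
\begin{enumerate}
\item[(i)] For $\Re s\ge5$,
$$\mathcal R_\theta(s)f(z,\xi)=\int_\H G_s(z,w)\,e^{\theta\cdot\Phi_\xi(w,z)}f(w,\xi)\,d\mu(w).$$
\item[(ii)] $\mathcal R_\theta(s)$ is bounded uniformly in $s$ and $\theta$ for $|s-1|\ge\kappa$.
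\item[(iii)] There is exactly one pole $s(\theta)$. It is holomorphic in $\theta$, with $s(0)=1$. It is simple, with residue $\Pi_\theta/(2s(\theta)-1)$ for a projection $\Pi_\theta$ of rank one.
\end{enumerate}
\end{prop}
\begin{proof}
For small $\theta$, the operator $R(s)W_\theta$ has norm at most $1/2$ on $\HH^1$ throughout $\Re s\ge\sigma_0$. Put $S=(I+R(s)W_\theta)^{-1}$ and $D(s,\theta)=s(s-1)+m(W_\theta S1)$, and define
\begin{equation}\label{formula}
\mathcal R_\theta(s)f:=SR(s)f+\frac{m\big(f-W_\theta SR(s)f\big)}{D(s,\theta)}\,S1.
\end{equation}
Call this function $u$, and let $c$ be the coefficient of $S1$. Then
$$u=c+R(s)(f-W_\theta u),\qquad s(s-1)c=m(f-W_\theta u).$$
So Proposition \ref{untwisted} gives $(\Delta_\theta-\lambda(s))u=f$. Since $D(s,\theta)=s(s-1)+O(|\theta|)$ uniformly, we obtain (ii). By Rouch\'e's theorem $D(\cdot,\theta)$ has a unique zero $s(\theta)$, which is simple and depends holomorphically on $\theta$.

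For (i) we show more: if $\Re s\ge5$ and $u,f\in\HH$ satisfy $(\Delta_\theta-\lambda(s))u=f$, then $u$ is given by the integral in (i). By Fubini's theorem and the right-invariance of $dg$, on almost every leaf the equation holds and $u,f\in L^1(\H,e^{-2d(i,z)}d\mu)$. Fix such a leaf, and let $u_1,f_1$ be $u,f$ multiplied by $e^{-\theta\cdot\Phi_\xi(i,\cdot)}$. For small $\theta$ these lie in $L^1(\H,e^{-3d(i,z)}d\mu)$, a space preserved by convolution with $G_s$. By \eqref{gauge}, $u_1-G_s*f_1$ is an eigenfunction of $\Delta$ in this space, with eigenvalue $\lambda(s)$. Its mean over a circle of radius $r$ is its value at the centre times the spherical function, which has size $\asymp_se^{(\sigma-1)r}$ for large $r$. Integrability therefore forces $u_1=G_s*f_1$, as claimed.

By \eqref{formula}, the residue at $s(\theta)$ has the form $f\mapsto\Lambda(f)u_\theta$, where $u_\theta=S1$ and $\Lambda(1)=1+O(|\theta|)$. Taking residues in $(\Delta_\theta-\lambda(s))\mathcal R_\theta(s)1=1$ gives $\Delta_\theta u_\theta=\lambda(s(\theta))u_\theta$. By the uniqueness just proved and analytic continuation,
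$$\mathcal R_\theta(s)u_\theta=\frac{u_\theta}{(s-s(\theta))(s+s(\theta)-1)}.$$
Hence $(2s(\theta)-1)\Lambda(u_\theta)=1$, which proves (iii).
\end{proof}

\subsection{Locating the pole}
\begin{lemma}\label{hessian}
If $m(F)=0$, then \eqref{taylor} holds.
\end{lemma}
\begin{proof}
By polarization we may assume $d=1$. By \eqref{W},
$$D(s,\theta)=s(s-1)-\theta\,m(F)+O(|\theta|^2),$$
so $s'(0)=0$. Put $M(s,\theta)=m(\mathcal R_\theta(s)1)$. By \eqref{formula}, near $(1,0)$ this is $c(\theta)/(s-s(\theta))$ plus a holomorphic function, where $c$ is holomorphic and $c(0)=1$. Therefore
\begin{equation}\label{double}
\partial_\theta^2M(s,0)=\frac{s''(0)}{(s-1)^2}+O\Big(\frac1{|s-1|}\Big)\qquad(s\to1).
\end{equation}
On the other hand, Proposition \ref{twisted}(i) gives
\begin{equation}\label{second}
\partial_\theta^2M(s,0)=\int_0^\infty2\pi\sinh(r)\,G_s(r)\,\mathcal V(r)\,dr,
\end{equation}
where $\mathcal V(r)$ is the mean of $\Phi_{g\infty}(gw,gi)^2$ over $g\in\Gamma\backslash G$ and over $w$ on the circle of radius $r$ about $i$. Since $\mathcal V(r)\ll r^2$, this identity persists for $\Re s>1$.

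Let $w=x+iy$ lie on this circle, at angle $\vartheta$ from the upward direction. Then $|x|\le2/|\vartheta|$ and $e^r\sin^2(\vartheta/2)\le1/y\le e^r$. Join $w$ to $i$ by moving vertically to height $4/|\vartheta|$, then horizontally, and then vertically down. This gives
$$\Phi_{g\infty}(gw,gi)=\int_0^rF\big(gn(x)a_{\log y}a_t\big)\,dt+O\big(1+|\log|\vartheta||\big).$$
By the invariance of $dg$ and exponential mixing, the integral has mean square $\Sigma_Fr+O(1)$. Thus $\mathcal V(r)=\Sigma_Fr+O(1+\sqrt r)$. By \eqref{greenasym}, the right-hand side of \eqref{second} is $(\Sigma_F+o(1))(s-1)^{-2}$ as $s\downarrow1$. Comparison with \eqref{double} gives $s''(0)=\Sigma_F$.
\end{proof}

\section{A smoothed trace formula}\label{trace}
In this section $L$ is large, $\psi$ is a window, and
$$\tfrac12e^{-\kappa L}\le\eta\le e^{-\kappa L},\qquad\eps=\eta^5,\qquad Y=\eta^{-2},\qquad E=e^{\kappa L/10}.$$
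We choose $\theta_0$, independently of $L$, so small that for $|\theta|<\theta_0$ Proposition \ref{twisted} applies, $|s(\theta)-1|\le\kappa/10$, and
$$|e^{\theta\cdot\Phi_\xi(w,z)}|\le E\quad\text{whenever }d(w,z)\le L+1.$$
All estimates below are uniform in such $\theta$. We want to take the trace of
$$\mathcal K_\theta u(z,\xi):=\int_\H K(z,w)\,e^{\theta\cdot\Phi_\xi(w,z)}u(w,\xi)\,d\mu(w).$$
This operator does not smooth in $\xi$, so we have to regularize.

By rescaling a fixed bump function, choose an even smooth $j\ge0$ on $\R/2\pi\Z$ of mean $1$, supported in $[-\eps,\eps]$, with $j\ll\eps^{-1}$ and $j'\ll\eps^{-2}$. Let $\beta(z,p)$ be the indicator function of $d(z,p)\le\eps$, divided by the area of a disc of radius $\eps$. For $g=(p,\zeta)\in G$ we form the Poincar\'e series
$$B_g(z,\xi):=\sum_{\gamma\in\Gamma}\beta(\gamma z,p)\,j\big(\angle_p(\gamma\xi,\zeta)\big).$$
With the inner product of $L^2(\Gamma\backslash G)$, define for an operator $A$ on $\HH$
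$$\mathrm{Tr}_\eta A:=\int_{\FF_Y\times\partial\H}\langle AB_g,B_g\rangle\,dg.$$
Integration over $\zeta$ will produce the kernel
$$\chi_p(\xi,\xi'):=\int j\big(\angle_p(\xi,\zeta)\big)\,j\big(\angle_p(\xi',\zeta)\big)\,d\nu_p(\zeta).$$
It is a non-negative function of $\angle_p(\xi,\xi')$ of mean $1$, supported in $[-2\eps,2\eps]$. It is $O(\eps^{-1})$ and its derivative is $O(\eps^{-2})$.

\subsection{The spectral side}
\begin{lemma}\label{spectral}
We have $\mathrm{Tr}_\eta\mathcal K_\theta=h(s(\theta))\,\mathrm{Tr}_\eta\Pi_\theta+O(e^{(1-2\kappa)L})$.
\end{lemma}
\begin{proof}
Let $g\in\FF_Y\times\partial\H$. Since $\eps Y\le1$, only $O(1)$ terms of $B_g$ are non-zero at any given $z$. Hence $\|B_g\|_{L^2}\ll\eps^{-3/2}$ and $\|B_g\|_\HH\ll\eps^{-2}$. By \eqref{contour} and Proposition \ref{twisted}(i),
$$\langle\mathcal K_\theta B_g,B_g\rangle=\frac1{2\pi i}\int_{(5)}h(s)(2s-1)\langle\mathcal R_\theta(s)B_g,B_g\rangle\,ds.$$
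We move the contour to $\Re s=\sigma_0$ and pick up the residue $h(s(\theta))\langle\Pi_\theta B_g,B_g\rangle$. On the new line $h(\sigma_0+it)\ll e^{\sigma_0L}(1+\eta|t|)^{-3}$. By Proposition \ref{twisted}(ii), the remaining integral is
$$\ll\eps^{-7/2}\eta^{-2}e^{\sigma_0L}\le\eta^{-20}e^{(1-22\kappa)L}\ll e^{(1-2\kappa)L}.$$
Now integrate over $g$.
\end{proof}

\begin{lemma}\label{limit}
For each fixed $\theta$ we have $\mathrm{Tr}_\eta\Pi_\theta\to1$ as $\eta\to0$.
\end{lemma}
\begin{proof}
Write $\Pi_\theta f=\Lambda(f)u_\theta$, where $\Lambda$ is a bounded functional on $\HH$, now normalized by $\Lambda(u_\theta)=1$. Then $\mathrm{Tr}_\eta\Pi_\theta=\Lambda(J_\eta u_\theta)$ with $J_\eta u=\int_{\FF_Y\times\partial\H}\langle u,B_g\rangle B_g\,dg$. It suffices to show that $J_\eta\to I$ strongly on $\HH$. Unfolding gives
$$J_\eta u(z,\xi)=\int_{\Gamma\FF_Y}\int_\H\beta(z,p)\beta(z',p)\int\chi_p(\xi,\xi')\,u(z',\xi')\,d\nu_{z'}(\xi')\,d\mu(z')\,d\mu(p).$$
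The innermost integral multiplies $u(z',\cdot)$ by $d\nu_{z'}/d\nu_p$, which is $1+O(\eps)$ in the $C^1$-norm. It then convolves with a probability density in the angle at $p$. It is therefore uniformly bounded from $\|\cdot\|_{z'}$ to $\|\cdot\|_z$. By Schur's test the $J_\eta$ are uniformly bounded on $\HH$. The same formula shows that $J_\eta u\to u$ in $\HH$ for $u\in C_c^\infty(\Gamma\backslash G)$, and these functions are dense.
\end{proof}

\subsection{The geometric side}
Summing over primitive hyperbolic classes, put
$$\mathcal S_\theta(\psi):=\sum_{\{\gamma\}}\ell(\gamma)\,\psi(\ell(\gamma))\,e^{\theta\cdot P_F(\gamma)}.$$

\begin{lemma}\label{geometric}
We have $\mathrm{Tr}_\eta\mathcal K_\theta=\mathcal S_\theta(\psi)+O(EL^2\eta e^L)$.
\end{lemma}
\begin{proof}
Unfolding one Poincar\'e series and integrating over $\zeta$, we find that $\mathrm{Tr}_\eta\mathcal K_\theta$ is the integral over $p\in\FF_Y$ of
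\begin{multline*}
\sum_{\gamma\in\Gamma}\iint\beta(z,p)\beta(z',p)K(z,\gamma^{-1}z')\\
\times\int e^{\theta\cdot\Phi_\xi(\gamma^{-1}z',z)}\chi_p(\xi,\gamma\xi)\,d\nu_z(\xi)\,d\mu(z)\,d\mu(z').
\end{multline*}
Only $\gamma$ with $r:=d(p,\gamma p)\le L+1$ contribute. By the Cartan decomposition, $\gamma$ maps the complement of an arc of $\nu_p$-measure $O(e^{-r/2})$ into another such arc. Hence
\begin{equation}\label{mass}
\int\chi_p(\xi,\gamma\xi)\,d\nu_p(\xi)\ll1+\eps^{-1}e^{-r/2}.
\end{equation}
By Lemma \ref{count}(i), the second term is small on average:
\begin{equation}\label{small}
\int_{\FF_Y}\sum_{\gamma:\,r\le L+1}\eps^{-1}e^{-r/2}\,d\mu(p)\ll\eps^{-1}Le^{L/2}\ll\eta^2e^L.
\end{equation}

We first replace $z$ and $z'$ by $p$ outside the factors $\beta$. This changes $K$ by $O(\eps\eta^{-2})$, and it changes $e^{\theta\cdot\Phi_\xi}$ and $d\nu_z$ by factors $1+O(\eps)$. By \eqref{mass}, \eqref{small} and Lemma \ref{count}(i),
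\begin{equation}\label{ideal}
\mathrm{Tr}_\eta\mathcal K_\theta=\int_{\FF_Y}\sum_{\gamma\in\Gamma}K(p,\gamma p)I(\gamma,p)\,d\mu(p)+O(EL\eta^3e^L),
\end{equation}
where
$$I(\gamma,p):=\int e^{\theta\cdot\Phi_\xi(\gamma^{-1}p,p)}\chi_p(\xi,\gamma\xi)\,d\nu_p(\xi).$$

Put $\rho=2\log(1/\eta)$, and call $\gamma$ \emph{long} if it is hyperbolic with $\ell(\gamma)\ge L-2\rho$. By \eqref{mass}, \eqref{small} and Lemma \ref{count}(iii), the elements which are not long contribute $O(\eta^{-1}E\cdot\eta^2e^L)$ to \eqref{ideal}.

Now let $\gamma$ be long and $K(p,\gamma p)\ne0$. We claim that
\begin{equation}\label{fixed}
I(\gamma,p)=e^{\theta\cdot P_F(\gamma)}+O(EL\eta^2).
\end{equation}
Choose coordinates in which $\gamma z=e^{\ell(\gamma)}z$ and $p=x+i$. Then $\gamma^+=\infty$, and \eqref{axis} gives $|p|\ll e^\rho=\eta^{-2}$. Also $\ell(\gamma)\ge5L/6$. So if $|\xi|\ge e^{-L/3}$, then $|\gamma\xi|\ge e^{L/2}$ and $\angle_p(\gamma\xi,\infty)\ll e^{-L/2}$. The remaining $\xi$ have $\nu_p$-measure $O(e^{-L/3})$. Hence
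$$\int|\chi_p(\xi,\gamma\xi)-\chi_p(\xi,\infty)|\,d\nu_p(\xi)\ll\eps^{-2}e^{-L/2}+\eps^{-1}e^{-L/3}\ll\eta^2.$$
On the support of $\chi_p(\cdot,\infty)$ we have $|\xi|\gg\eps^{-1}$. Every point $w$ of the geodesic segment from $\gamma^{-1}p$ to $p$ satisfies $|w|\le|p|$, and so $\angle_w(\xi,\infty)\ll\eps\eta^{-2}=\eta^3$. Integrating \eqref{holder} along this segment and using \eqref{exact}, we get
$$\Phi_\xi(\gamma^{-1}p,p)=P_F(\gamma)+O(L\eta^{9/4}).$$
As $\chi_p(\cdot,\infty)$ has mean $1$, this proves \eqref{fixed}.

By Lemma \ref{count}(i), the error in \eqref{fixed} contributes $O(EL^2\eta e^L)$ to \eqref{ideal}. In the main term we extend the integral from $\FF_Y$ to $\FF$, at a cost of $O(EL\eta e^L)$ by Lemma \ref{count}(ii). Every hyperbolic class with $\psi(\ell(\gamma))\ne0$ is long, so unfolding and \eqref{orbital} give
$$\int_\FF\sum_{\gamma\text{ long}}K(p,\gamma p)\,e^{\theta\cdot P_F(\gamma)}\,d\mu(p)=\sum_{\{\gamma\}\text{ hyperbolic}}\frac{\ell(\gamma_0)\psi(\ell(\gamma))}{1-e^{-\ell(\gamma)}}\,e^{\theta\cdot P_F(\gamma)}.$$
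By \eqref{selberg} this equals $\mathcal S_\theta(\psi)+O(Ee^{L/2})$.
\end{proof}

\subsection{Removing the smoothing}
\begin{proof}[Proof of Theorem \ref{pgt}]
Lemmas \ref{spectral} and \ref{geometric} give
\begin{equation}\label{both}
\mathcal S_\theta(\psi)=h(s(\theta))\,\mathrm{Tr}_\eta\Pi_\theta+O\big(e^{(1-17\kappa/20)L}\big).
\end{equation}
The left-hand side does not involve $\eta$, and we use this to obtain a rate in Lemma \ref{limit}. Given a small $\eta$, define $L$ by $\eta=e^{-\kappa L}$. Let $\psi$ be the translate to $[L-1,L]$ of a fixed non-negative bump function. Then $|h(s(\theta))|\gg e^{(1-\kappa/10)L}$. Applying \eqref{both} with $\eta$ and with $\eta/2$ gives
$$\mathrm{Tr}_\eta\Pi_\theta-\mathrm{Tr}_{\eta/2}\Pi_\theta\ll\eta^{3/4}.$$
Summing this over $\eta,\eta/2,\eta/4,\ldots$ and using Lemma \ref{limit}, we get $\mathrm{Tr}_\eta\Pi_\theta=1+O(\eta^{3/4})$ uniformly in $\theta$. For any window we have $h(s(\theta))\ll Ee^L$, and so \eqref{both} becomes
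$$\mathcal S_\theta(\psi)=\int\psi(v)e^{s(\theta)v}\,dv+O\big(e^{(1-\delta)L}\big).$$

Now take $0\le\psi\le1$ with $\psi=1$ on $[L-1+\eta,L-\eta]$. By \eqref{selberg} the two edges contribute $O(E\eta e^L)$. Hence, summing over primitive classes,
$$\sum_{L-1<\ell(\gamma)\le L}\ell(\gamma)\,e^{\theta\cdot P_F(\gamma)}=\int_{L-1}^Le^{s(\theta)v}\,dv+O\big(e^{(1-\delta)L}\big).$$
Adding these formulas for $L=\log X,\log X-1,\ldots$ yields \eqref{pgteq}, as the classes of bounded length contribute $O(1)$. The expansion \eqref{taylor} is Lemma \ref{hessian}.
\end{proof}

\section{The distribution of periods}\label{distribution}
\subsection{Normal distribution}
We can now prove the general form of our main result.

\begin{thm}\label{general}
Let $F:\Gamma\backslash G\to\R^d$ be admissible, with $m(F)=0$ and $\Sigma_F$ positive definite. Let $Z$ be a centred Gaussian vector with covariance matrix $\Sigma_F$. For large $X$ and $X^{1-\delta/2}\le H\le X$ we have
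\begin{align}
\label{BE}\mathbb P_{\CC(X,H)}\Big(\frac{P_F(\gamma)}{\sqrt{\log X}}\in\Omega\Big)&=\mathbb P(Z\in\Omega)+O\big((\log X)^{-1/2}\big),\\
\label{conc}\mathbb P_{\CC(X,H)}\big(|P_F(\gamma)-b|\le1\big)&\ll(\log X)^{-d/2},
\end{align}
uniformly over convex Borel sets $\Omega\subset\R^d$ and $b\in\R^d$.
\end{thm}
\begin{proof}
Put $L=\log X$, and let $\mu_X$ and $\mu_Z$ be the laws of $P_F(\gamma)/\sqrt L$ and $Z$. Let $c>0$ be small, and consider $\tau\in\C^d$ with $|\Im\tau|\le1$ and $|\tau|\le2c\sqrt L$. For $\theta=i\tau/\sqrt L$, \eqref{taylor} gives
$$L(s(\theta)-1)=-\tfrac12\tau^T\Sigma_F\tau+O(|\tau|^3L^{-1/2}).$$
Both this quantity and $-\frac12\tau^T\Sigma_F\tau$ have real part at most $-c'|\tau|^2+O(1)$, for some $c'>0$.

By partial summation, Theorem \ref{pgt} gives
$$\widehat\mu_X(\tau):=\int e^{i\tau\cdot y}\,d\mu_X(y)=\int x^{s(\theta)-1}\,d\varpi(x)+O(X^{-\delta/3}),$$
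where $\varpi$ is the probability measure on $[\max(2,X-H),X]$ proportional to $dx/\log x$. Write $x=Xe^{-v}$. The $\varpi$-mean of $v$ is bounded, and the range $v>L/2$ has mass $O(LX^{-1/2})$. For $v\le L/2$,
$$x^{s(\theta)-1}-e^{-\tau^T\Sigma_F\tau/2}\ll\big(|\tau|^3L^{-1/2}+v|\tau|^2L^{-1}\big)e^{-c'|\tau|^2/2}.$$
Therefore
\begin{equation}\label{char}
\widehat\mu_X(\tau)-\widehat\mu_Z(\tau)\ll L^{-1/2}e^{-c'|\tau|^2/4}+X^{-\delta/3}.
\end{equation}
By Cauchy's formula the same bound holds for the derivatives of order at most $d+1$, at real $\tau$ with $|\tau|\le c\sqrt L$.

Fix a Schwartz probability density $\Psi$ on $\R^d$ whose Fourier transform is supported in the unit ball, and put $\Psi_t(y)=t^{-d}\Psi(y/t)$. The smoothing inequality for convex sets \cite[Sections 3 and 11]{BR} states that
$$\sup_{\Omega\text{ convex}}|\mu_X(\Omega)-\mu_Z(\Omega)|\ll\|(\mu_X-\mu_Z)*\Psi_t\|_{L^1}+t,$$
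with a constant depending only on $\Psi$ and $\Sigma_F$. Take $t=1/(c\sqrt L)$. The Fourier transform of $(\mu_X-\mu_Z)*\Psi_t$, and its derivatives of order at most $d+1$, have $L^1$-norm $O(L^{-1/2})$. Hence
$$\big((\mu_X-\mu_Z)*\Psi_t\big)(y)\ll L^{-1/2}(1+|y|)^{-d-1},$$
and \eqref{BE} follows.

For \eqref{conc}, majorize the indicator function of the unit ball by a non-negative Schwartz function whose Fourier transform is supported in the ball of radius $c$. By Fourier inversion the probability in question is
$$\ll L^{-d/2}\int_{|\tau|\le c\sqrt L}|\widehat\mu_X(\tau)|\,d\tau,$$
and the integral is bounded by \eqref{char}.
\end{proof}

\subsection{The variance for cusp forms}
\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{vanish}]
The lift $F$ of $f$ is admissible and has mean zero, and $m(|F|^2)=\|f\|^2/\vol(\Gamma\backslash\H)$. Since $\#\CC(X)\asymp X/\log X$, both results follow from Theorem \ref{general} once we have computed the covariance.

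Let $f$ be a Maa{\ss} form and $s=s_f$, so that $0<\Re s<1$. Its matrix coefficient is the spherical function:
$$m\big(F(\,\cdot\,a_t)F\big)=\frac{m(F^2)}\pi\int_\R(1+x^2)^{s-1}\frac{e^{st}}{(1+e^{2t}x^2)^s}\,dx.$$
In terms of the beta function $\mathrm B$, the integral of the last factor over $t\in\R$ is $\frac12\mathrm B(\frac s2,\frac s2)|x|^{-s}$. Hence
$$\Sigma_F=\frac{m(F^2)}{2\pi}\,\mathrm B\Big(\frac s2,\frac s2\Big)\,\mathrm B\Big(\frac{1-s}2,\frac{1-s}2\Big)=C_f,$$
by the duplication formula. This is positive, because $s$ is either real or has real part $1/2$.

Let $f$ be holomorphic of weight $k$. Then $F$ is a lowest weight vector of a discrete series representation, and $\overline F$ is a highest weight vector of the conjugate representation, which is inequivalent. Hence
$$m\big(F(\,\cdot\,a_t)\overline F\big)=m(|F|^2)\cosh(t/2)^{-k},\qquad m\big(F(\,\cdot\,a_t)F\big)=0.$$
Since $\int_\R\cosh(t/2)^{-k}dt=2^k\Gamma(k/2)^2/\Gamma(k)$, the covariance matrix \eqref{Sigma} of $(\Re F,\Im F)$ is $C_f$ times the identity. This completes the proof.
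\end{proof}

\begin{remark}
Let $f_1,\ldots,f_n$ be forms as in Theorem \ref{main}, any two of the same weight being orthogonal. Then all matrix coefficients between the lift of $f_i$ and the lift of $f_j$, or its conjugate, vanish for $i\ne j$. So Theorem \ref{general} shows that the periods of the $f_i$ are asymptotically independent, with the same rate of convergence.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AB} M.~F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes I}, Ann. of Math. \textbf{86} (1967), 374--407.
\bibitem{BDL} S. Bettin, S. Drappeau and J. Lee, \emph{Central values of additive twists of automorphic $L$-series}, arXiv:2610.42008.
\bibitem{BR} R.~N. Bhattacharya and R. Ranga Rao, \emph{Normal approximation and asymptotic expansions}, SIAM, Philadelphia, 2010.
\bibitem{CP} S. Cantrell and M. Pollicott, \emph{Comparison theorems for closed geodesics on negatively curved surfaces}, arXiv:2002.09767.
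\bibitem{CS} S. Cantrell and R. Sharp, \emph{A central limit theorem for periodic orbits of hyperbolic flows}, arXiv:1805.05692.
\bibitem{CN} P. Constantinescu and A.~C. Nordentoft, \emph{Non-vanishing of geodesic periods of automorphic forms}, arXiv:2404.12982.
\bibitem{Hitchin} \emph{The correlation number and limit theorems for cusped Hitchin representations}, preprint, arXiv:2612.14366.
\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., Providence, 2002.
\bibitem{Lalley} S.~P. Lalley, \emph{Distribution of periodic orbits of symbolic and Axiom A flows}, Adv. in Appl. Math. \textbf{8} (1987), 154--193.
\bibitem{LeJan} Y. Le Jan, \emph{The central limit theorem for the geodesic flow on noncompact manifolds of constant negative curvature}, Duke Math. J. \textbf{74} (1994), 159--175.
\bibitem{No} A.~C. Nordentoft, \emph{Central values of additive twists of cuspidal $L$-functions}, J. Reine Angew. Math. \textbf{776} (2021), 255--293.
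\bibitem{PR} Y.~N. Petridis and M.~S. Risager, \emph{The distribution of values of the Poincar\'e pairing for hyperbolic Riemann surfaces}, J. Reine Angew. Math. \textbf{579} (2005), 159--173.
\bibitem{PS} R. Phillips and P. Sarnak, \emph{Geodesics in homology classes}, Duke Math. J. \textbf{55} (1987), 287--297.
\bibitem{Popa} A.~A. Popa, \emph{Central values of Rankin $L$-series over real quadratic fields}, Compos. Math. \textbf{142} (2006), 811--866.
\bibitem{Ratner} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.
\end{thebibliography}
\end{document}
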